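\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Exotic transport of interacting particles:\\
Sample paths of the Brownian motion with a recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian particles that recoil against their bath are known to spread
superdiffusively when free, and to admit non-dispersive motion in a harmonic
field. We determine what individual paths do for any number of particles
coupled by decaying forces, including Coulomb forces and potentials with
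arbitrarily slow power decay. For every initial state of finite energy, almost
every path has an asymptotic velocity. That velocity vanishes with probability
equal to the weight of the bound states, and the motion is then
non-dispersive. Otherwise the motion is ballistic, and the particles group into
clusters with a common velocity. Bound subsystems are allowed, and asymptotic
completeness is not assumed.
\end{abstract}

\section{Prerequisites}

An ordinary Brownian particle does not act back on the medium that drives it.
In the Brownian motion \emph{with a recoil} \cite{vigier,gar99} it does: the
third Newton law is imposed on local averages, which reverses the force term in
the momentum balance. As explained by Garbaczewski \cite{gar00}, the resulting
conservation laws are linearized by a Schr\"odinger equation, so that one deals
with the finite energy diffusions of Nelson's stochastic mechanics
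\cite{nelson,carlen84}. The conclusion of Ref.~\cite{gar00} is that
superdiffusion occurs without volume forces, and that harmonic forces admit
non-dispersive processes.

That conclusion concerns ensembles, and exactly solvable forces. We ask what
a \emph{single realization} $X_t$ does when the particles interact. The
one-time densities do not settle this, since processes with the same densities
can have very different paths.

For one particle a good deal is known. After work by Shucker \cite{shucker} on
free motion and by Biler \cite{biler} in one dimension, Carlen \cite{carlen85}
proved for potential scattering that $X_t/t$ converges almost surely, and that
the limit has the law of the quantum final momentum. Posilicano and Ugolini
\cite{pu} isolated the hypothesis behind his proof. With $\psi_t$ the wave
function and $p=-i\nabla$, it reads
\be\label{old}
\int_1^\infty\Big\|\Big(p-\frac xt\Big)\psi_t\Big\|\,\frac{dt}t<\infty .
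\ee
They verified it for long-range one-body potentials and suitably localized
scattering states. For the related Bohmian trajectories, Ref.~\cite{rdm} admits
a bound component in a rapidly decaying one-body potential. Ref.~\cite{dkmr}
treats many particles without mutual forces and leaves the interacting case
open. We know of no published pathwise result for interacting particles that
can form bound clusters.

There are two obstacles. First, the internal momentum of a bound cluster does
not decay, so that Eq.~(\ref{old}) fails. Second, the substitute offered by
many-body scattering theory, Graf's estimate \cite{graf}, concerns only the
motion of clusters as wholes and contains the \emph{square} of the norm. Since
$dt/t$ has infinite mass, this is too weak for the argument of
Ref.~\cite{carlen85}. A curve $X_t/t$ whose speed with respect to $\ln t$ is
$1/\ln t$ obeys the quadratic bound and may wander forever.

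We shall prove that $X_t/t$ nevertheless converges almost surely, for every
finite energy state of a many-body system with potentials decaying like
$|x|^{-\mu}$, for any $\mu>0$. The limit is distributed as Derezi\'nski's
asymptotic velocity operator \cite{der93}, and it sorts the paths into
non-dispersive and ballistic ones. The full statement is at the end of
Section~5.

The proof replaces Eq.~(\ref{old}) by a bound on a \emph{fractional moment} of
$p-x/t$, and uses the noise to pass from that bound to paths. Several tools are
borrowed. The geometry is Graf's \cite{graf}, and convex functions of linear
growth were used in this context by Yafaev \cite{yafaev}. Lowering the power of
$p-x/t$ in a propagation estimate is an idea of Derezi\'nski and G\'erard
\cite{dg99}. The forward-backward martingale decomposition is due to Lyons and
Zheng \cite{lz}, and its use for additive functionals is in the spirit of
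Ref.~\cite{kv}. The splitting of phases in Ref.~\cite{bbm} suggested that a
fractional norm should control a current up to a derivative. The new step is in
Section~4, where a duality argument and an inequality on lines accomplish this
whatever the nodes of $\psi_t$ may be.

\section{Local conservation laws for the recoil process and many-body
volume forces}

Let $x\in\R^n$ collect the coordinates of all particles, rescaled so that every
diffusion constant is $D=1/2$. The conservation laws with a recoil are
\be
\partial_t\rho=-\nabla\cdot(\rho v),\qquad
\partial_tv+(v\cdot\nabla)v=\nabla(Q-\Omega),\qquad
Q=\frac{\triangle\rho^{1/2}}{2\rho^{1/2}} .
\ee
As in Ref.~\cite{gar00}, we understand them through their linearization:
\be
\psi_t=e^{-itH}\psi,\qquad H=-\tfrac12\triangle+\Omega,\qquad
\rho=|\psi_t|^2,\qquad j=\rho v=\im(\bar\psi_t\nabla\psi_t).
\ee
We write $\HH^1,\HH^2$ for the Sobolev spaces and $\|\cdot\|$ for the $L^2$
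norm. The only assumption on the state is $\psi\in\HH^1$, $\|\psi\|=1$.

To describe the forces, take a finite family of subspaces $E_a\subset\R^n$,
closed under intersections and containing $\R^n$ and $\{0\}$. Let $x_a$ and
$x^a$ be the orthogonal projections of $x$ on $E_a$ and $E_a^\perp$. We set
\be\label{pot}
\Omega(x)=\sum_a\Omega^a(x^a),\qquad \Omega^a=L^a+S^a ,
\ee
with real $L^a,S^a$, which vanish if $E_a=\R^n$. We assume that $L^a$ is $C^1$,
that $S^a(1-\triangle^a)^{-1}$ is compact on $L^2(E_a^\perp)$, and that for some
$0<\mu\le1$ and all large $|x^a|$
\be\label{decay}
|L^a|\le C|x^a|^{-\mu},\qquad |\nabla L^a|+|S^a|\le C|x^a|^{-1-\mu}.
\ee
Pair potentials correspond to the planes on which two particles coincide, and
external potentials to the planes on which one particle sits at the origin.
Coulomb systems in three dimensions are included, with or without the centre of
mass removed.

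Let $\chi$ be a smooth cut-off of compact support, equal to $1$ near zero.
Eq.~(\ref{decay}) gives, for large $t$,
\be\label{far}
\big(1-\chi(|x^a|/t)\big)\Omega^a=L+S,\qquad
\|\nabla L\|_\infty+\|S\|_\infty\le Ct^{-1-\mu},
\ee
with $L$ bounded. Bounded time intervals are harmless in all the estimates
below, so we take $t$ large whenever Eq.~(\ref{far}) is used.

We quote three published results. The first concerns domains. The operator $H$
is self-adjoint on $\HH^2$, and energy conservation gives
$\|\psi_t\|_{\HH^1}\le C\|\psi\|_{\HH^1}$. By Ref.~\cite{rs}, the evolution
preserves the spaces $\HH^1\cap D(|x|)$ and $\HH^2\cap D(|x|^2)$, and on them,
respectively,
\be\label{weights}
\|x\psi_t\|\le C(1+t)\big(\|x\psi\|+\|\psi\|_{\HH^1}\big),\qquad
\||x|^2\psi_t\|\le C_\psi(1+t^2).
\ee

The second is the existence of the process. Put
\be
b=v+\frac{\nabla\rho}{2\rho},\qquad b_*=v-\frac{\nabla\rho}{2\rho},
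\ee
with both set to zero where $\rho=0$. Note that
$\rho|b|^2\le2|\nabla\psi_t|^2$. By Carlen's theorem \cite{carlen84} there is a
continuous Markov process $X_t$ with density $\rho(t,\cdot)$ that solves
\be\label{sde}
dX_t=b(t,X_t)\,dt+dW_t .
\ee
For every $T'>0$ the reversed process $\hat X_\tau=X_{T'-\tau}$ solves
$d\hat X_\tau=-b_*(T'-\tau,\hat X_\tau)\,d\tau+d\hat W_\tau$, where $\hat W$ is
a Wiener process in the reversed filtration \cite{carlen84,follmer}. We call
$X$ the recoil diffusion.

The third is Derezi\'nski's theorem (\cite{der93}; \cite{dg97}, Sect.~6.6).
Under the above assumptions there is a vector $P^+$ of commuting self-adjoint
operators, commuting with $H$, such that for all continuous $f$ vanishing at
infinity
\be\label{der}
e^{itH}f(x/t)e^{-itH}\to f(P^+)\ \ \mbox{strongly},\qquad
1_{\{0\}}(P^+)=1_{\rm pp}(H).
\ee
Here $1_{\rm pp}(H)$ projects on the closed span of the eigenfunctions. We use
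Eq.~(\ref{der}) only to identify the limit of $X_t/t$, once its existence has
been proved.

It is useful to record at once what the two directions of time imply. For
$T\ge1$ and a function $k(t,x)$ on $[T,2T]\times\R^n$ define
\be
\NN_T(k)=\E\sup_{T\le t\le2T}\Big|\int_T^tk(\tau,X_\tau)\,d\tau\Big|
\ \le\ \int_T^{2T}\!\!\int|k|\rho\,dx\,dt .
\ee
If $\sum_m\NN_{2^m}(k)<\infty$, then $\int_1^tk(\tau,X_\tau)d\tau$ converges
almost surely as $t\to\infty$.

Let $e$ be a unit vector and $\Theta(t,x)$ a smooth real function of compact
support. Consider the Riemann sums of $\Theta(\tau,X_\tau)$ against the
increments of $e\cdot X$ on $[T,t]$. The left-point sums converge to
$\int\Theta\,e\cdot b\,d\tau+M_t$. The right-point sums are left-point sums for
$\hat X$ (with $T'=2T$), and converge to
$\int\Theta\,e\cdot b_*\,d\tau-(\hat M_T-\hat M_{2T-t})$. Here $M$ and $\hat M$
are the It\^o integrals of $\Theta$ against $e\cdot W$ and $e\cdot\hat W$. The
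right-point sums minus the left-point sums converge to the covariation
$\int\partial_e\Theta\,d\tau$. Since $b-b_*=\nabla\rho/\rho$, we get
\be
\int_T^t\frac{\partial_e(\rho\Theta)}{\rho}(\tau,X_\tau)\,d\tau
=-M_t-\hat M_T+\hat M_{2T-t}.
\ee
Doob's inequality now gives
\be\label{lz}
\NN_T\Big(\frac{\partial_e(\rho\Theta)}\rho\Big)\le
6\Big(\int_T^{2T}\!\!\int\Theta^2\rho\,dx\,dt\Big)^{1/2}.
\ee

\section{Moment equations in the co-moving frame: Getting below the second
moment}

From now on $y=x/t$, and functions of $y$ are evaluated at $x/t$. We write
$\pi=p-x/t$ for the momentum in the co-moving frame and $\pi_e=e\cdot\pi$.

We first need test functions that do not see the internal motion of clusters.
Call a smooth function $f$ \emph{compatible} if, for every $a$, it depends only
on $y_a$ in some slab $|y^a|<\delta$. Partial derivatives of compatible
functions are compatible, and so are smooth functions of several compatible
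ones. For a point $y$, let $E_{a(y)}$ be the smallest subspace of the family
that contains it. For a unit vector $e$, define the open set
\be
O_e=\R^n\setminus\bigcup_{a:\ e\notin E_a}E_a=\{y:\ e\in E_{a(y)}\}.
\ee
When $y$ is in a compact part of $O_e$, the potentials that vary along $e$ are
all evaluated at distances of order $t$.

If $f$ is compatible, then $\nabla f\in E_{a(y_0)}$ near any point $y_0$.
Expand it there in a basis of $E_{a(y_0)}$ and use a partition of unity. For
compatible $f$ of compact support this gives a finite sum
\be\label{split}
\nabla f=\sum_ig_i\,e_i,\qquad |e_i|=1,\qquad g_i\in C_c^\infty(O_{e_i}).
\ee

Graf's construction supplies enough compatible functions. Choose $A\ge1$ such
that $|y^{a''}|^2\le A(|y^a|^2+|y^{a'}|^2)$ whenever $E_{a''}=E_a\cap E_{a'}$.
For $\eps>0$ put $c_a=\eps^2(2A+2)^{\dim E_a^\perp}$ and
\be
R_\eps(y)=\max_a\big(|y_a|^2+c_a\big)=|y|^2+\max_a\big(c_a-|y^a|^2\big).
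\ee
Let $a'$ attain the maximum at $y$. Comparison with the subspace $\R^n$ gives
$|y^{a'}|^2\le c_{a'}\le C\eps^2$. Moreover, if $|y^a|\le\eps$, then
$E_{a'}\subset E_a$. Otherwise $E_{a''}=E_a\cap E_{a'}$ would be strictly
smaller than $E_{a'}$, and
\[
c_{a''}-|y^{a''}|^2\ge(2A+2)c_{a'}-A(\eps^2+c_{a'})>c_{a'}
\]
would contradict maximality. Thus $R_\eps$ depends only on $y_a$ for
$|y^a|\le\eps$. The same two facts show that, for fixed $y_0$ and small $\eps$,
the maximum is attained at $a(y_0)$ throughout the ball $|y-y_0|\le\eps$.

Convolve $R_\eps/2$ and $R_\eps^{1/2}$ with a smooth probability density
supported in the ball of radius $\eps/2$, and call the results $G_\eps$ and
$r_\eps$. Both are compatible. Since $\nabla R_\eps/2=y-y^{a'}$ almost
everywhere, we have $|\nabla G_\eps-y|\le C\eps$. For $f\in C_c^\infty$ the
functions $f\circ\nabla G_\eps$ are compatible, have compact support, and tend
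uniformly to $f$. Hence compatible functions of compact support are uniformly
dense among continuous functions vanishing at infinity. In the same way, every
compact subset of $O_e$ has a compatible cut-off in $C_c^\infty(O_e)$ that
equals $1$ on it.

The function $R_\eps^{1/2}$ is a maximum of the convex Lipschitz functions
$(|y_a|^2+c_a)^{1/2}$. Therefore $r=r_\eps$ is convex, and its derivatives of
positive order are bounded. The function $r-y\cdot\nabla r$ is bounded too,
because before the convolution it equals $c_{a'}R_\eps^{-1/2}$. If $y_0\in O_e$
and $\eps$ is small, the Hessian satisfies $r''\ge c\,e\otimes e$ near $y_0$,
with $c>0$.

We can now derive Graf's second moment bound in the form
\be\label{graf}
\int_1^\infty\|g(y)\,\pi_e\psi_t\|^2\,\frac{dt}t\le C_g\|\psi\|_{\HH^1}^2,
\qquad g\in C_c^\infty(O_e).
\ee
The bound is usually stated with an energy cut-off. We cannot insert one,
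because the law of $X$ is not linear in $\psi$, so we give the proof.

By density it suffices to take $\psi\in C_c^\infty$. Then
$\psi_t\in\HH^2\cap D(|x|^2)$, which justifies the following computation. The
quantity
\be
m(t)=\frac d{dt}\int t\,r(y)\rho\,dx
=\int\big[(r-y\cdot\nabla r)\rho+\nabla r\cdot j\big]dx
\ee
is bounded by $C\|\psi\|^2_{\HH^1}$. The local momentum balance reads
\[
\partial_tj_i=-\sum_l\partial_l\re(\partial_i\bar\psi_t\,\partial_l\psi_t)
+\tfrac14\partial_i\triangle\rho-\rho\,\partial_i\Omega .
\]
Together with the continuity equation, it gives
\be\label{mor}
m'(t)=\frac1t\int\overline{\pi\psi_t}\cdot r''\,\pi\psi_t\,dx
-\frac1{4t^3}\int(\triangle^2r)\rho\,dx
+\int\Omega\,\nabla_x\cdot\big(\rho\,(\nabla r)(y)\big)dx .
\ee
In the last term split each $\Omega^a$ by means of $\chi(|x^a|/t)$, where the
support of $\chi$ is so small that $\nabla r\in E_a$ on it. The part
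$\chi\Omega^a$ depends only on $x^a$ and multiplies a divergence in $x_a$, so it
contributes zero. By Eq.~(\ref{far}) the other part contributes at most
$Ct^{-1-\mu}\|\psi\|^2_{\HH^1}$, after an integration by parts in the term with
$L$. Hence the first term of Eq.~(\ref{mor}), whose integrand is non-negative,
has time integral at most $C\|\psi\|^2_{\HH^1}$. Cover the support of $g$ by
finitely many neighbourhoods on each of which some $r_\eps''$ dominates
$c\,e\otimes e$. This proves Eq.~(\ref{graf}).

Next we lower the order of the moment. Let $g\in C_c^\infty(O_e)$ be real and
\emph{compatible}, and put $\phi_t=g(y)\psi_t$, where $\psi\in\HH^1$. We claim
that
\be\label{frac}
\int_1^\infty q(t)\,\frac{dt}t<\infty,\qquad
q(t)=\|\pi_e\phi_t\|^2+\langle\phi_t,|\pi_e|^{1/2}\phi_t\rangle .
\ee
The first term of $q$ is covered by Eq.~(\ref{graf}), since
$\pi_e\phi_t=g\pi_e\psi_t-it^{-1}(\partial_eg)\psi_t$.

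For the second term, write $x=se+z$ with $z\perp e$. The potentials with
$e\in E_a$ do not depend on $s$. Thus $H_e=p^2/2+\sum_{e\in E_a}\Omega^a$
generates free motion in $s$, and
\be\label{free}
e^{itH_e}\,\pi_e\,e^{-itH_e}=-s/t .
\ee
On the support of $g(y)$ the remaining potentials coincide with a function
$L+S$ as in Eq.~(\ref{far}). Consequently
\be
i\partial_t\phi_t=(H_e+L+S)\phi_t+\Phi_t,\qquad
\Phi_t=\frac it\nabla g\cdot\pi\psi_t+\frac{\triangle g}{2t^2}\psi_t .
\ee
By Eqs.~(\ref{split}) and (\ref{graf}), $\|\Phi_t\|=\alpha(t)/t$ with
$\int^\infty\alpha^2\,dt/t<\infty$. This is where the compatibility of $g$ is
needed: no internal momentum of a cluster enters $\Phi_t$. Note also that
$e^{itH_e}\phi_t$ is locally absolutely continuous in $L^2$.

Introduce the function
\be
\lambda_t(\xi)=\int_1^{t^\mu}(1-\cos h\xi)\,h^{-3/2}dh,\qquad 0\le\lambda_t\le4 .
\ee
Substituting $h=t\sigma$ and differentiating at fixed $s$, we find for
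$\xi=-s/t$
\be\label{heis}
\frac d{dt}\lambda_t(\xi)=-\frac{\lambda_t(\xi)}{2t}+\frac{1-\cos\xi}t
-\frac{(1-\mu)(1-\cos t^\mu\xi)}{t^{1+\mu/2}}
\le-\frac{\lambda_t(\xi)}{2t}+\frac{\xi^2}{2t}.
\ee
Let $\Lambda=\lambda_t(\pi_e)$ and $\beta(t)=\langle\phi_t,\Lambda\phi_t\rangle$.
Eqs.~(\ref{free})--(\ref{heis}) yield
\be
\beta'\le-\frac\beta{2t}+\frac{\|\pi_e\phi_t\|^2}{2t}
+2\im\langle\Lambda\phi_t,(L+S)\phi_t+\Phi_t\rangle .
\ee
The operator $e^{ih\pi_e}$ is a translation by $he$ times a phase. Hence
$\|[e^{ih\pi_e},L]\|\le|h|\,\|\nabla L\|_\infty$ and
$\|[\Lambda,L]\|\le Ct^{-1-\mu/2}$, which bounds the term with $L$. The term
with $S$ is $O(t^{-1-\mu})$. Since $\Lambda^2\le4\Lambda$, the term with
$\Phi_t$ is at most $4\beta^{1/2}\alpha/t\le\beta/(4t)+16\alpha^2/t$.

Thus $\beta'+\beta/(4t)$ is bounded above by an integrable function. As
$\beta\ge0$, it follows that $\int^\infty\beta\,dt/t<\infty$. Finally, for a
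constant $c>0$,
\[
c|\xi|^{1/2}=\int_0^\infty(1-\cos h\xi)h^{-3/2}dh
\le\xi^2+\lambda_t(\xi)+4t^{-\mu/2},
\]
and Eq.~(\ref{frac}) is proved.

\section{Hydrodynamical reasoning: From mean currents to sample paths}

Our aim in this section is to show that, for every real $g\in C_c^\infty(O_e)$,
\be\label{key}
\sum_{m\ge0}\NN_{2^m}(k)<\infty,\qquad\mbox{where}\quad
k(t,x)=\frac1t\,g(y)\;e\cdot\big(v(t,x)-y\big).
\ee
Estimating $k$ by $|k|$ would lead back to a condition like Eq.~(\ref{old}).
Instead we use the fact that a diffusing particle averages the current over
its surroundings. The averaging may be obstructed where $\rho$ is small, and we
have no information about that set. A duality argument lets us proceed without
it.

The functional $\NN_T$ is a seminorm on $L^1(\rho\,dx\,dt)$ over
$[T,2T]\times\R^n$, dominated by the norm. By the Hahn--Banach theorem there is
a real function $F(t,x)$ with $|F|\le1$ such that
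\be\label{dual}
\NN_T(k)=\iint Fk\rho\,dx\,dt,\qquad
\Big|\iint F\tilde k\rho\,dx\,dt\Big|\le\NN_T(\tilde k)\quad
\mbox{for all }\tilde k\in L^1(\rho\,dx\,dt).
\ee
Take $\tilde k=\partial_e(\rho\Theta)/\rho$, and recall that $\nabla\rho=0$
almost everywhere on $\{\rho=0\}$. By Eq.~(\ref{lz}) and the Riesz
representation theorem, there is a function $F'$ such that
\be\label{slow}
\iint F\,\partial_e(\rho\Theta)=-\iint F'\Theta\rho,\qquad
\iint|F'|^2\rho\le36,
\ee
for all test functions $\Theta$. In other words,
$\partial_e(F\rho)=F\partial_e\rho+F'\rho$ in the sense of distributions, and
the right-hand side is integrable.

For almost every $(t,z)$, therefore, $F\rho$ has an absolutely continuous
version on the line $x=se+z$, with that derivative. On almost every such line
$\psi_t$ belongs to $\HH^1(\R)$. Dividing by $\rho$, we see that $F$ is locally
absolutely continuous on the open part of the line where $\psi_t\ne0$, and that
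its derivative there is $F'$.

So the current only has to be tested against a bounded function that varies
slowly, except at bottlenecks of the density. The required estimate is
one-dimensional. For a complex function $w\in\HH^1(\R)$ and an interval $J$ put
\be
\EE_J(w)=\int_J|w'|^2ds+\int_J\!\int_J\frac{|w(s)-w(s')|^2}{|s-s'|^{3/2}}\,ds\,ds' .
\ee
We claim the following. \emph{If $F$ is real, $|F|\le1$, and $F$ is locally
absolutely continuous on $\{w\ne0\}$, then for every $\ell\ge1$}
\be\label{line}
\Big|\int_\R F\,\im(\bar ww')\,ds\Big|\le
C\Big(\EE_\R(w)+\ell^{-1}\|w\|_{\HH^1}^2+\ell^2\|w\|_{\HH^1}\|wF'\|\Big),
\ee
\emph{with an absolute constant $C$.}

We start with the total current in a bounded interval $J$. Divide $J$ into
$2^m$ equal pieces, of length $h_m=2^{-m}|J|$. Let $w_m$ be equal on each piece
to the mean of $w$ over that piece. Let $\gamma_m^2$ be the sum, over the pieces
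of generation $m+1$, of the values of $|w_{m+1}-w_m|^2$. By Jensen's inequality
a piece $K$ of generation $m$ contributes at most
$2h_m^{-2}\int_K\int_K|w(s)-w(s')|^2$ to this sum. Bounding that integral by
either term of $\EE_K$ gives
\be\label{haar}
\gamma_m^2\le2\min(h_m,h_m^{-1/2})\,\EE_J,\qquad\mbox{hence}\qquad
\sum_m\gamma_m\le C\EE_J^{1/2}.
\ee
The constant does not depend on $|J|$, because the sum is geometric on both
sides of $h_m=1$.

Since $w_m\to w$ uniformly, Minkowski's inequality gives for the pieces $K$ of
any one generation
\be\label{oscill}
\Big(\sum_K(\osc_Kw)^2\Big)^{1/2}\le2\sum_m\gamma_m\le C\EE_J^{1/2}.
\ee
Now write $\bar w=\bar w_0+\sum_m(\bar w_{m+1}-\bar w_m)$ and use
$|\int_Kw'|\le\osc_Kw$. By the Schwarz inequality and Eq.~(\ref{oscill}), the
$m$-th difference contributes at most $C\gamma_m\EE_J^{1/2}$ to
$\int_J\bar ww'$. Also $|w_0|\le\inf_J|w|+\osc_Jw$. Therefore
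\be\label{area}
\Big|\int_J\bar ww'\Big|\le C\EE_J+\inf_J|w|\cdot\Big|\int_Jw'\Big| .
\ee

Next cut the line into open cells $I$ of length $\ell$. In a given cell put
\[
\nu^2=\int_I(|w|^2+|w'|^2),\qquad \eta=\ell^{-3/2}\nu ,
\]
and discard the cell if $\nu=0$. The set $\{|w|\le\eta\}\cap I$ contributes to
the left-hand side of Eq.~(\ref{line}) at most
\be\label{small}
\eta\int_I|w'|\le\nu^2/\ell .
\ee
The rest of $I$ is a countable union of disjoint open intervals $J$. On each of
them
\[
\osc_JF\le\eta^{-1}\int_J|wF'|\le\ell^2\nu^{-1}\|wF'\|_{L^2(I)} .
\]
Since $\int_I|ww'|\le\nu^2$, replacing $F$ on every $J$ by one of its values
there causes a total error of at most $\ell^2\nu\|wF'\|_{L^2(I)}$.

What remains is bounded by $\sum_J|\int_J\bar ww'|$, to which we apply
Eq.~(\ref{area}). Clearly $\sum_J\EE_J\le\EE_I$. For the last term of
Eq.~(\ref{area}) there are two cases. If the intervals $J$ are proper subsets
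of $I$, then $\inf_J|w|=\eta$ for each of them, and Eq.~(\ref{small}) bounds
the sum. If $J=I$, the term is at most
\[
\inf_I|w|^2+(\osc_Iw)^2\le\nu^2/\ell+C\EE_I .
\]
Summing over the cells and using the Schwarz inequality, we obtain
Eq.~(\ref{line}).

We return to Eq.~(\ref{key}). Choose a real compatible
$\tilde g\in C_c^\infty(O_e)$ equal to $1$ on the support of $g$. Put
$\phi_t=\tilde g(y)\psi_t$, and on each line define
\be
w(s)=e^{-is^2/2t}\phi_t(se+z).
\ee
This change of phase turns $\pi_e$ into $-i\,d/ds$. Hence
$\im(\bar ww')=\tilde g^2\rho\,e\cdot(v-y)$, so that
\[
k\rho=t^{-1}g\,\im(\bar ww').
\]
With $q(t)$ as in Eq.~(\ref{frac}), Plancherel's theorem and the energy bound
give
\[
\int\EE_\R(w)\,dz\le Cq(t),\qquad \int\|w\|^2_{\HH^1}dz\le C .
\]
Apply Eq.~(\ref{line}) on almost every line, with a constant multiple of $Fg$
in place of $F$. This is allowed because $|w|\le C|\psi_t|$. Integrating over
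$z$ and $t$, and using Eqs.~(\ref{dual}) and (\ref{slow}), we get
\begin{align}
\NN_T(k)&\le C\int_T^{2T}\Big[q(t)+\ell^{-1}
+\ell^2\big(\|\psi_tF'\|+t^{-1}\big)\Big]\frac{dt}t\nonumber\\
&\le C\int_T^{2T}q(t)\,\frac{dt}t+C\ell^{-1}+C\ell^2T^{-1/2}.
\end{align}
Take $\ell=T^{1/6}$. The last two terms are then $O(T^{-1/6})$, and by
Eq.~(\ref{frac}) the sum over $T=2^m$ is finite. This proves Eq.~(\ref{key}).

\section{Taking the long time limit}

Let $Y_t=X_t/t$, and let $f$ be a real compatible function of compact support.
By Eq.~(\ref{sde}) and It\^o's formula,
\be\label{ito}
df(Y_t)=\frac1t\nabla f\cdot(v-Y_t)\,dt
+\frac1{2\rho}\nabla_x\cdot\Big(\rho\,\frac{(\nabla f)(x/t)}t\Big)\Big|_{x=X_t}dt
+\frac1t\nabla f\cdot dW_t .
\ee
The integral of the first term converges almost surely, by Eqs.~(\ref{split})
and (\ref{key}). For the second term, Eq.~(\ref{lz}) applied to each coordinate
gives $\NN_T\le CT^{-1/2}$, so its integral converges as well. The third term
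defines a martingale bounded in $L^2$. Thus $f(Y_t)$ has an almost sure limit.

Let $f$ run over a countable family of such functions that is dense among the
real continuous functions vanishing at infinity. It follows that $Y_t$ converges
almost surely in the one-point compactification of $\R^n$. Moreover, for
$t\ge1$,
\be\label{upper}
\E|X_t-X_0|^2\le2t\int_0^t\E|b(\tau,X_\tau)|^2d\tau+2nt\le Ct^2 .
\ee
By Fatou's lemma the limit is finite and square integrable. We denote it by
$v_+$.

Eq.~(\ref{der}) gives
$\E f(v_+)=\lim\langle\psi_t,f(x/t)\psi_t\rangle=\langle\psi,f(P^+)\psi\rangle$.
So the law of $v_+$ is the spectral measure of $P^+$ in the state $\psi$.

We can also find the density of a sub-ensemble selected by its final velocity.
Given a Borel set $B$ and $\delta>0$, choose a continuous $f$ of compact support
with $0\le f\le1$ and $\E|f(v_+)-1_B(v_+)|^2\le\delta^2$. The measure
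$\PP(X_t\in dx,\ v_+\in B)$ differs from $f(x/t)^2\rho\,dx$, in total variation,
by at most
\[
\E|1_B(v_+)-f(Y_t)^2|\le2\delta+o(1).
\]
On the other hand, by Eq.~(\ref{der}),
\[
\|f(x/t)\psi_t-e^{-itH}1_B(P^+)\psi\|\le\delta+o(1),
\]
so the squared moduli of these two functions differ in $L^1$ by at most
$2\delta+o(1)$. Since $\delta$ is arbitrary,
\be\label{cond}
\PP(X_t\in dx,\ v_+\in B)-\big|e^{-itH}1_B(P^+)\psi\big|^2dx\ \to\ 0
\quad\mbox{in total variation.}
\ee

For $B=\{0\}$ the state in Eq.~(\ref{cond}) is $\psi_{\rm pp}=1_{\rm pp}(H)\psi$.
Its orbit is relatively compact in $L^2$, so its densities form a tight family.
Paths with $v_+=0$ therefore do not disperse. If $\psi\ne\psi_{\rm pp}$, then
$\E|v_+|^2>0$, and Fatou's lemma supplies a lower bound matching
Eq.~(\ref{upper}).

Suppose in addition that $|x|\psi\in L^2$. For $\tilde\psi\in C_c^\infty$ and
$t\ge1$, Eq.~(\ref{weights}) gives
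\[
\big(\E\big[|Y_t|^2;\,|Y_t|>R\big]\big)^{1/2}\le
C\big(\|x(\psi-\tilde\psi)\|+\|\psi-\tilde\psi\|_{\HH^1}\big)+C_{\tilde\psi}/R .
\]
The first term can be made arbitrarily small. Hence $|Y_t|^2$ is uniformly
integrable, and $Y_t\to v_+$ in mean square. We have proved the following.

\medskip\noindent
{\bf Theorem.} \emph{Let $\Omega$ be a many-body potential as in
Eqs.~(\ref{pot}) and (\ref{decay}), with any $\mu>0$. Let $X_t$ be the recoil
diffusion of any normalized $\psi\in\HH^1$.}
\begin{enumerate}
\item[(i)] \emph{The limit $v_+=\lim_{t\to\infty}X_t/t$ exists almost surely.}
\item[(ii)] \emph{For every Borel set $B$ we have
$\PP(v_+\in B)=\|1_B(P^+)\psi\|^2$, and Eq.~(\ref{cond}) holds.}
\item[(iii)] \emph{The event $v_+=0$ has probability $\|\psi_{\rm pp}\|^2$, and
the motion on it is non-dispersive:}
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\ \PP(|X_t|>R,\ v_+=0)=0 .
\]
\item[(iv)] \emph{If $\psi\ne\psi_{\rm pp}$, then
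$ct^2\le\E|X_t-X_0|^2\le Ct^2$ for large $t$, with $c>0$. If $|x|\psi\in L^2$,
then $X_t/t\to v_+$ in mean square, and
$t^{-2}\,\E|X_t-X_0|^2\to\|P^+\psi\|^2$.}
\end{enumerate}

In particular, almost every path selects a cluster decomposition $a=a(v_+)$.
For pair forces, particles in the same cluster are at distance $o(t)$ from each
other, while different clusters separate linearly in time. With
$Z_a=\{y:\ a(y)=a\}$, the probability of the decomposition $a$ is
$\|1_{Z_a}(P^+)\psi\|^2$.

More can be said about the size of the clusters when the $L^a$ are smooth, with
$|\partial^\kappa L^a|\le C_\kappa(1+|x^a|)^{-\mu-|\kappa|}$ and
$\mu>\sqrt3-1$. This covers Coulomb forces. Let $H^a$ be the internal
Hamiltonian on $L^2(E_a^\perp)$, which contains the potentials $\Omega^{a'}$
with $E_{a'}\supset E_a$. By Derezi\'nski's completeness theorem
\cite{der93,dg97} there are unitary operators $U_a(t)$ on $L^2(E_a)$ and a
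vector $\zeta_a\in L^2(E_a)\otimes{\rm Ran}\,1_{\rm pp}(H^a)$ such that
\[
\big\|e^{-itH}1_{Z_a}(P^+)\psi-\big(U_a(t)\otimes e^{-itH^a}\big)\zeta_a\big\|\to0 .
\]
Insert this in Eq.~(\ref{cond}) and integrate over $x_a$. The factor $U_a(t)$
drops out, and the orbit of $\zeta_a$ under $1\otimes e^{-itH^a}$ is relatively
compact. Hence
\be
\lim_{R\to\infty}\ \sup_{t\ge0}\ \PP\big(|X_t^a|>R,\ v_+\in Z_a\big)=0 .
\ee
This bound, like (iii), is a statement in probability, and it is the only place
where completeness is used. It shows that the two kinds of transport described
in Ref.~\cite{gar00} occur together in one process: the clusters separate
ballistically, while the motion inside each of them is non-dispersive.

\end{document}
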